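\documentclass[prl,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Entanglement of formation for all irreducibly symmetric $(2\otimes d)$-dimensional states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Few classes of qubit--qudit states allow an exact evaluation of the entanglement of formation. We evaluate it for every $2\otimes d$ state whose local symmetry group acts irreducibly on the qudit. Besides the cases solved by Wootters and by Manne and Caves, this class reduces to three exceptional families of full rank, with $d=3,4,6$, and we give explicit formulas for all three. Two of them contain bound entangled states, whose entanglement cost is therefore obtained exactly. We also revisit the rank-two states associated with a two-qubit $X$ state, and prove that the abrupt changes reported for their Tavis--Cummings evolution from the vacuum do not occur.
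\end{abstract}

\maketitle

The entanglement needed to prepare a mixed state is measured by the entanglement of formation (EoF) \cite{BDSW}. Closed expressions exist for two qubits \cite{Wootters}, for isotropic and Werner states \cite{TV,VW}, and for rotationally invariant states of a spin $1/2$ and an arbitrary spin \cite{MC}. Lastra \emph{et al.}\ treated a class of $2\otimes d$ states of rank two \cite{Lastra}. Recently Adesso and Fang proved that the EoF of every $2\otimes d$ state equals its asymptotic entanglement cost, and evaluated it for a family of high rank \cite{AF}. For general states one relies on lower bounds \cite{CAF} or numerical optimization \cite{AF}. Entangled states with positive partial transpose (PPT), which cannot be distilled \cite{HHH}, are especially difficult. The concurrence has been found for a two-qutrit family \cite{SES} and the cost for a Gaussian family \cite{GA}, but we know of no closed formula for the EoF of a PPT entangled state in finite dimension.

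Here we obtain the EoF of all $2\otimes d$ states whose local symmetries act irreducibly on the qudit. There is no restriction on the rank, and PPT entangled states are included from $2\otimes4$ on. The main result is Eqs.~(\ref{main})--(\ref{ell3}). We first settle the rank-two class of Ref.~\cite{Lastra}, where the published expression is not always exact. Two physical models then illustrate the formulas, and the second is compared with the lower bound of Ref.~\cite{CAF}.

The method of Ref.~\cite{Lastra} combines the Koashi--Winter identity \cite{KW} with a recipe for the discord of $X$ states \cite{ARA}. That recipe has counterexamples \cite{Lu}, and three-outcome measurements can be needed \cite{HU,Shi}. Sabapathy and Simon reduced the problem to one variable and described its three regimes \cite{SS}. What we add at rank two is a short proof that the tangent point governing these regimes is unique, and its consequence for the dynamics. At higher rank the purifying system is no longer a qubit, and we use instead group averaging \cite{TV,VW} and the dual form of the EoF \cite{AB}. Locating extrema through polyhedral invariants of low degree is an idea used earlier for the entropy of measurements \cite{Slom}. We take natural logarithms and write $H(s)=-s\ln s-(1-s)\ln(1-s)$.

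We start with a pure state of two qubits $A,B$ and a qudit $C$, such that $\rho_{AB}$ is an $X$ state. That is, in the basis $\{|gg\rangle,|ge\rangle,|eg\rangle,|ee\rangle\}$, labeled $0,\dots,3$, its only coherences are $\rho_{03}$ and $\rho_{12}$. Let $p=\rho_{00}+\rho_{22}\in(0,1)$ and
\[
z_g=\frac{\rho_{00}-\rho_{22}}{p},\quad z_e=\frac{\rho_{11}-\rho_{33}}{1-p},\quad
c=\frac{|\rho_{03}|+|\rho_{12}|}{\sqrt{p(1-p)}}.
\]
We name the levels of $B$ so that $z_g^2\ge z_e^2$. The state $\rho_{AC}$ mixes two orthonormal vectors $v_g,v_e$ with weights $p,1-p$. In the superposition $\sqrt q\,v_g+e^{i\varphi}\sqrt{1-q}\,v_e$, the Bloch vector of $A$ has maximal length $r(q)$, where
\begin{equation}
r(q)^2=[qz_g+(1-q)z_e]^2+4c^2q(1-q).
\end{equation}
The maximum is reached at two phases differing by $\pi$, and their equal mixture is diagonal. Hence $E_{AC}$ is the convex hull of $f(q)=H(\frac{1-r(q)}2)$, evaluated at $q=p$.

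To find the hull, write $1-r^2=G(S)$ as a function of the entropy $S=H(\frac{1-r}2)$. With $h=\artanh r=-dS/dr$ we get $G'=2r/h$, $G''=2[r/(1-r^2)-h]/h^3$ and
\begin{equation}
G'''=-\frac{2[(3-r^2)h-3r]}{(1-r^2)^2h^5}<0 .
\end{equation}
The sign follows by comparing the power series of $\artanh r$ and $3r/(3-r^2)$. Let $L(q)$ be a straight line. Wherever $0\le L\le\ln2$, the function $F=1-r(q)^2-G(L(q))$ has the sign of $f-L$. Since $r(q)^2$ is quadratic, $F'''$ has the sign of the slope $L'$. So if $L$ meets $f$ at $q_1,q_2,q_3$, with a tangency counted twice, the remainder formula of polynomial interpolation gives, in that range,
\begin{equation}
\sgn(f-L)=\sgn[L'(q-q_1)(q-q_2)(q-q_3)]. \label{sign}
\end{equation}

Consider a maximal interval on which the hull lies below $f$. There it is a line, tangent to $f$ at any endpoint inside $(0,1)$. By Eq.~(\ref{sign}) such an endpoint is strictly the higher of the two. The hull cannot rise from $q=0$, because $f(0)\ge f(1)$. Thus the interval is either $(0,1)$ or $(q_*,1)$. In the second case $z_g^2>z_e^2$ and
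\begin{equation}
f(q_*)+(1-q_*)f'(q_*)=f(1). \label{root}
\end{equation}
Conversely, let $z_g^2>z_e^2$ and let $L$ be the tangent at any root $q_*\in(0,1)$. If $L'=0$, Eq.~(\ref{sign}) makes $f$ constant. If $L'>0$, it gives $f<L$ away from $q_*$ and $1$, so $L$ stays positive and $f(0)<f(1)$. Both are excluded. Hence $L'<0$, which gives $f>L$ away from these two points and keeps $L$ below $\ln2$. So $(q_*,1)$ is the straight piece of the hull, and \emph{the root is unique}. When it exists,
\begin{equation}
E_{AC}=\begin{cases}f(p),&p\le q_*,\\[2pt]
\dfrac{(1-p)f(q_*)+(p-q_*)f(1)}{1-q_*},&p>q_*.\end{cases}\label{rank2}
\end{equation}
If there is no root, or if $z_g^2=z_e^2$, then $E_{AC}$ is the smaller of $f(p)$ and $pf(1)+(1-p)f(0)$. This is the expression of Ref.~\cite{Lastra}.

We now leave rank two. Let $\rho$ be a state of $AC$ commuting with a group of local unitaries $U_A\otimes U_C$, where the $U_C$ act irreducibly. Such states can be classified. The operators $O$ with $[1\otimes O,\rho]=0$ form a $*$-algebra. Accordingly $\mathbb C^d=\bigoplus_a M_a\otimes N_a$, the algebra consists of all matrices on the factors $N_a$, and $\rho=\bigoplus_a\rho_a\otimes1_{N_a}$. The group preserves this algebra. By irreducibility it permutes the summands transitively, and the stabilizer of a summand acts irreducibly, up to phases, on $M_a$. The $\rho_a$ are therefore locally equivalent, and $\rho$ has the same EoF as the normalized $\rho_1$.

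After replacing $\rho$ by $\rho_1$ the algebra is trivial, so the rotation performed by $U_A$ fixes $U_C$ up to a phase. The qudit then carries an irreducible projective representation of a closed subgroup of $SO(3)$. Cyclic and dihedral groups and their continuous limits give $d\le2$, where Ref.~\cite{Wootters} applies. The full rotation group gives the states of Ref.~\cite{MC}.

For the three polyhedral groups, the decomposition of $2\otimes d$ is listed in McKay's graphs \cite{McKay}. Up to phases, only two representations with $d\ge3$ do not come from a spin, and both are icosahedral. For $3'$ the product $2\otimes3'$ is irreducible, so $\rho$ is maximally mixed. For $4'=2\otimes2'$ the state is a two-qubit Werner state times a maximally mixed qubit. In all other cases $C$ is a spin $(d-1)/2$. If both multiplets of total spin remain irreducible, $\rho$ is again rotationally invariant. This fails in exactly three cases, where the multiplet of spin $d/2$ splits in two:
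\begin{equation}
\rho=\sum_{l=1}^3p_l\frac{P_l}{\Tr P_l},\qquad \Tr P_l=d(1-b_l). \label{family}
\end{equation}
Here $P_3$ projects onto total spin $d/2-1$, $P_1$ and $P_2$ project onto the two split parts, and
\[
(b_1,b_2,b_3)=\begin{cases}
(\frac13,\frac13,\frac13),&d=3\ \text{(tetrahedral)},\\
(\frac12,\frac14,\frac14),&d=4\ \text{(octahedral)},\\
(\frac12,\frac13,\frac16),&d=6\ \text{(icosahedral)}.\end{cases}
\]

Our main result is that \emph{for all weights $p_l$ the state (\ref{family}) has}
\begin{equation}
E_{AC}=H(u^2),\qquad u=\max\{0,u_1,u_2,u_3\}. \label{main}
\end{equation}
Apart from the exceptions listed next,
\begin{equation}
u_i=\sqrt{b_ip_i}-\sqrt{(1-b_i)(1-p_i)}. \label{side}
\end{equation}
For $d=4,6$, if $\{i,k\}=\{2,3\}$ and $p_1/b_1>p_k/b_k$, then
\begin{equation}
u_i=\sqrt{b_ip_i}-\sqrt{b_1p_1}-\sqrt{b_kp_k}. \label{corner}
\end{equation}
For $d=6$ and $p_2>8p_3$,
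\begin{equation}
u_1=D\Big(\tfrac{\sqrt{p_1}-\sqrt{p_3}}{\sqrt3},\tfrac{\sqrt{p_1}+\sqrt{p_3}}{\sqrt6};\tfrac{p_2}3,\tfrac{2p_2}3\Big), \label{ell1}
\end{equation}
and for $d=6$ and $p_2>2p_1$,
\begin{equation}
u_3=-D\Big(\tfrac{\sqrt{5p_1/2}+\sqrt{5p_2}}{3},\tfrac{\sqrt{p_2}-\sqrt{2p_1}}{3};\tfrac{p_3}6,\tfrac{2p_3}3\Big). \label{ell3}
\end{equation}
The function $D(x,y;a,a')$ is the distance from $(x,y)$ to the ellipse $X^2/a+Y^2/a'=1$, counted negative inside. Equation~(\ref{side}) has the form found by Manne and Caves \cite{MC} and is positive only for states that are not PPT. The other three branches reach into the PPT region.

The proof needs some data on the projectors. For a unit vector $n$ let $\sigma_n=n\cdot\sigma$ act on $A$, let $\Pi=(1-\sigma_n)/2$, and define the operators $B_l=\langle-n|P_l|-n\rangle$ on $C$. They are positive semidefinite, affine in $n$, and sum to $1$. For each of the three groups, the only invariant spherical harmonics of degree at most $d$ are the constant and one harmonic $Y_d$ of degree $d$ \cite{Meyer}.

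Take $n$ along a $\nu$-fold axis, and let $|m\rangle$, $m=0,\dots,d-1$, have spin projection $(d-1)/2-m$ along $-n$. The $B_l$ split into blocks labeled by $m$ modulo $\nu$. The Clebsch--Gordan coefficients give $B_3=\operatorname{diag}(m/d)$. Since $P_1$ contains only multipoles of rank $0$ and $d$,
\begin{equation}
\langle m|B_1|m\rangle=\Big(1-\frac md\Big)\Big[\frac{\Tr P_1}{d+1}+\kappa(-1)^m\binom dm\Big]. \label{diag}
\end{equation}
The bracket, for $m=0,\dots,d$, is the diagonal of $P_1$ in its multiplet. Its sum over a class of $m$ is the multiplicity, in the range of $P_1$, of one eigenvalue of the rotation. The character tables give these multiplicities, all $0$ or $1$. This fixes $\kappa$ and shows that $B_1$ has rank at most one in each block. Table~\ref{tab} therefore determines all the $B_l$, which we take real.

\begin{table}[t]
\caption{Diagonal of $B_1$ on the symmetry axes, for $m=0,\dots,d-1$. The two rows with $d=3$ are the two orientations of one axis.}\label{tab}
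\begin{ruledtabular}
\begin{tabular}{cccl}
$d$&$\nu$&$\kappa$&$\langle m|B_1|m\rangle$\\ \hline
3&3&$1/6$&$2/3,\ 0,\ 1/3$\\
3&3&$-1/6$&$1/3,\ 2/3,\ 0$\\
4&4&$1/10$&$1/2,\ 0,\ 1/2,\ 0$\\
4&3&$-1/15$&$1/3,\ 1/2,\ 0,\ 1/6$\\
6&5&$-1/35$&$2/5,\ 1/2,\ 0,\ 1/2,\ 0,\ 1/10$\\
6&3&$1/63$&$4/9,\ 5/18,\ 4/9,\ 1/18,\ 2/9,\ 1/18$
\end{tabular}
\end{ruledtabular}
\end{table}

Because $\Tr P_l<d$, we have $\det B_l=0$. The other coefficients of the characteristic polynomial are invariants of degree less than $d$ in $n$, so they are constant. From the table, for every $n$ the eigenvalues of $B_l$ are $0,b_l,2b_l,\dots,1-b_l$, each with multiplicity $db_l$. In particular $B_l$ and $P_l$ have the same rank, and
\begin{equation}
b_lP_l\le P_l\Pi P_l\le(1-b_l)P_l. \label{angle}
\end{equation}
Thus the range of $P_l$ contains no product vector, while its kernel contains one with any prescribed state of $A$.

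The first step of the proof turns the minimization into an eigenvalue problem. Let $\rho$ be entangled with all $p_l>0$. The EoF $E$ is convex on the triangle (\ref{family}), so it has a supporting plane at $\rho$, which we write as the expectation of $W=\sum_lw_lP_l$. Group averaging preserves $\av W$ and does not increase $E$. Hence $\av W_\psi\le E(\psi)$ for every pure state, with equality for each member of an optimal decomposition of $\rho$. We call the vectors with equality \emph{contact vectors}.

Order the indices so that $w_i\ge w_j\ge w_k$. Then $w_i>0$, and a product vector in the kernel of $P_k$ shows that $w_j<0$. No contact vector $\psi$ is a product. Indeed, $E$ grows only as $\epsilon^2|\ln\epsilon|$ at distance $\epsilon$ from a product vector, which would force $W\psi=0$.

Let $\lambda(h)$ be the largest eigenvalue of $W+h\sigma_n$, maximized over $n$. The Gibbs variational principle gives $E(\psi)\le\ln(2\cosh h)-h\av{\sigma_n}_\psi$, with equality when the Bloch vector is $n\tanh h$. Therefore
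\begin{equation}
\ln(2\cosh h)-\lambda(h)\ge0\qquad(h\ge0), \label{gap}
\end{equation}
and every contact vector attains $\lambda(h)$ at a zero of this function.

For any $h>0$ put $\mu=\lambda(h)-h$. Equation~(\ref{angle}) gives $\mu<w_i$, and a product vector in the kernel of $P_k$ gives $\mu>w_j$. The eigenvalue equation $(W-\mu)\psi=2h\Pi\psi$ then becomes
\begin{equation}
\psi\propto\sum_lt_lP_l|{-n}\rangle|\phi\rangle,\qquad\sum_lt_lB_l\,\phi=\Phi\phi, \label{eig}
\end{equation}
where $\phi$ is a unit vector, $\Phi=1/(2h)$ and $t_l=1/(w_l-\mu)$. Note that $t_j\le t_k<0<t_i$.

The second step locates $n$ and $\phi$. Suppose first that $w_j=w_k$, and let $w=w_i-w_j$. The projectors $P_i$ and $\Pi$ leave invariant one plane for each nonzero eigenvalue $b$ of $B_i$. In that plane the larger eigenvalue of $W+h\sigma_n$ is $w_j+w/2+[w^2/4+h^2+wh(1-2b)]^{1/2}$. It is greatest for $b=b_i$, whatever $n$ is. With $\chi=|{-n}\rangle|\phi\rangle$ and $B_i\phi=b_i\phi$, the maximizing vectors are
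\begin{equation}
\psi_q=\sqrt{\frac q{b_i}}\,P_i\chi-\sqrt{\frac{1-q}{1-b_i}}\,(1-P_i)\chi, \label{wall}
\end{equation}
where $q\in[1-b_i,1]$ depends only on $W$ and $h$. For these vectors $\av{P_i}=q$, the norm $\|\Pi\psi_q\|$ is given by Eq.~(\ref{side}) with $p_i=q$, and $\av{P_k}=(1-q)\av{B_k}_\phi/(1-b_i)$.

Let $y_{ik}$ be the least value of $\av{B_k}_\phi$ over the blocks of Table~\ref{tab}, subject to $B_i\phi=b_i\phi$. Inspection shows that $y_{ik}=0$ except in six cases, each attained in a single block:
\begin{equation}
\begin{array}{lll}
d=4:&y_{23}=y_{32}=\frac14&(\nu=3,\ m=1),\\[2pt]
d=6:&y_{23}=\frac16,\ y_{32}=\frac13&(\nu=5,\ m=1),\\[2pt]
d=6:&y_{13}=\frac1{18}&(\nu=3,\ m=0,3),\\[2pt]
d=6:&y_{31}=\frac5{18}&(\nu=3,\ m=1,4).
\end{array}\label{six}
\end{equation}
In the first two lines the block is one dimensional and $B_l=b_l$.

Suppose next that $w_j>w_k$. We claim that
\begin{equation}
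(1-b_i)\,p_k\le y_{ik}(1-p_i). \label{region}
\end{equation}
Take a contact vector $\psi$ with Bloch direction $n$, and let $s=\|\Pi\psi\|^2$. Since $H(s)\le w_i\le E(\psi_1)\le H(b_i)$, we have $s\le b_i$. So there is a vector (\ref{wall}) that attains $y_{ik}$ and has the same $s$ along its own axis. By Eq.~(\ref{angle}) and the triangle inequality for angles,
\[
\arccos\sqrt{\av{P_i}_\psi}+\arcsin\sqrt s\ge\arcsin\sqrt{b_i}.
\]
Equality holds for $\psi_q$, so $\av{P_i}_\psi\le q$. On the other hand $\av W_{\psi_q}\le H(s)=\av W_\psi$, and $W=w_j+(w_i-w_j)P_i-(w_j-w_k)P_k$. Hence $\av{P_k}_\psi\le\av{P_k}_{\psi_q}$. This proves (\ref{region}) for every contact vector, and so for $\rho$. As $p_k>0$, only the six cases (\ref{six}) can occur.

To treat them, note that $\det\sum_lx_lB_l=c_0(x)+c_1(x)Y_d(n)$. The coefficient $c_1$ involves only the part of the matrix linear in $n$, so it is unchanged by a common shift of the $x_l$. At $x=(0,x_2,x_3)$, the last four rows of the table give the determinants
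\begin{align*}
&x_2x_3(3x_2+x_3)(x_2+3x_3)/64,\\
&x_2x_3(x_2+x_3)^2/16,\\
&x_2x_3^2(2x_2+x_3)^2(x_2+2x_3)/216,\\
&x_2x_3^2(4x_2+5x_3)^2(7x_2+2x_3)/5832 .
\end{align*}
The two differences are $-x_2x_3(x_2-x_3)^2/64$ and $x_2x_3^2(x_3-x_2)^3/1458$. Therefore
\[
c_1(x)\propto(x_2-x_3)^{db_1}(x_1-x_3)^{db_2}(x_1-x_2)^{db_3},
\]
with a nonzero constant.

The tabulated axes carry the maximum and the minimum of $Y_d$. For $d=4$ this is clear from $Y_4\propto\sum_an_a^4-3/5$. For $d=6$, the roots $x_2/x_3$ of the determinant are real for all $n$, because $B_2+B_3>0$. Each axis has a double root at which $c_1\ne0$, and a change of $Y_6$ in one direction would make it complex. So the two axes give the two ends of the range of $Y_6$.

The characteristic polynomial of $W+h\sigma_n$ equals $\det(\mu-W)\det\sum_l(1-2ht_l)B_l$, with $\mu=\lambda-h$. In the term containing $c_1$ all factors $\mu-w_l$ cancel, leaving
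\begin{equation}
\det(\lambda-W-h\sigma_n)=R(\lambda)\pm(2h)^dc_1(w_1,w_2,w_3)Y_d(n),
\end{equation}
where $R$ is monic and independent of $n$. The largest root is maximal where the last term is minimal. This happens on a tabulated axis that depends only on the order of the $w_l$. The root is simple there, since otherwise tilting $n$ would create complex eigenvalues. By continuity, $\phi$ stays in one block for all $h>0$ and all $w_i>w_j>w_k$.

To identify the block, start from $w_j=w_k$ and lower $w_k$ by $\epsilon$. The top eigenvalue of a block containing a vector (\ref{wall}) decreases by $\epsilon\av{P_k}_{\psi_q}+o(\epsilon)$. The maximizing block is thus the one listed in (\ref{six}). Using a vector (\ref{wall}) with arbitrary $n$ as a trial state, we also see that $\av{B_k}_\phi\ge y_{ik}$ for all $n$. Hence the reverse of (\ref{region}) holds when $w_j=w_k$, for both choices of $k$.

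The third step shows that the function (\ref{gap}) has only one zero. It is enough to prove that each stationary point with $h>0$ is a strict local minimum. Set $\xi_l=t_l-\Phi$ and $X_a=\sum_l\xi_l^aB_l$, so that $X_1\phi=0$, and define
\[
V=\av{X_2}_\phi,\qquad K=\av{X_3}_\phi-\frac{\langle\phi^\perp|X_2|\phi\rangle^2}{\Tr X_1}.
\]
The last term is present only in the two-dimensional blocks of (\ref{six}), where $\phi^\perp$ and the trace refer to the block. Since $dt_l/d\mu=t_l^2$, perturbation theory in Eq.~(\ref{eig}) gives $d\Phi/d\mu=\Phi^2+V$ and $d^2\Phi/d\mu^2=2(\Phi^3+3\Phi V+K)$. From $h=1/(2\Phi)$ and $\lambda=\mu+h$ we find
\begin{align*}
r\equiv\lambda'(h)&=\frac{V-\Phi^2}{V+\Phi^2},\\
h\lambda''(h)&=(1-r^2)\Big[r-\frac{\Phi K}{V(V+\Phi^2)}\Big].
\end{align*}
At a stationary point $r=\tanh h$, so $h>r+r^3/3$, and the second derivative of $\ln(2\cosh h)$ is $1-r^2$. It therefore suffices to show that
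\begin{equation}
-\frac{\Phi K}{V(V+\Phi^2)}\le\frac{r^3}3. \label{goal}
\end{equation}
Both sides are invariant under a common positive rescaling of $\Phi$ and the $\xi_l$. Moreover $\xi_j\le\xi_k<0<\xi_i$ and $\av{X_1}_\phi=0$, which imply
\begin{equation}
\av{X_3}_\phi\ge\av{B_i}_\phi\,\xi_i(\xi_i^2-\xi_j^2). \label{skew}
\end{equation}

If $w_j=w_k$, then $b_i\xi_i=(1-b_i)|\xi_j|$. In the one-dimensional blocks of (\ref{six}) we have $j=1$ and $b_i\xi_i\ge|\xi_j|/2$. In both situations $\xi_i\ge|\xi_j|$, because $b_i\le1/2$. Hence $K\ge0$ and (\ref{goal}) holds.

For $(i,j,k)=(3,2,1)$, rescale so that $X_1=1-\alpha B_1-\beta B_2$, with $1<\alpha<\beta$. In this block $B_1$ and $B_2$ have rank one and traces $1/2$ and $2/3$, while $B_3\ge1/6$. Both eigenvalues of $\sum_lt_lB_l$ thus tend to $+\infty$ as $\mu$ increases to $w_3$. If one of them were below $\Phi$, it would reach $1/(2h)$ at a larger $\mu$, contradicting the maximality of $\lambda$. So $X_1\ge0$, which gives $\beta\le3/2$ and $\Tr X_1\ge1/4$. Equation~(\ref{skew}) gives $\av{X_3}_\phi\ge1/8$. The off-diagonal element of $X_2$ equals that of $\sum_l(\xi_l-\xi_2)(\xi_l-\xi_3)B_l=-\alpha(\beta-\alpha)B_1$, so its modulus is at most $1/8$. Hence $K\ge1/8-1/16>0$.

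For $(i,j,k)=(1,2,3)$, rescale so that $X_1=2\alpha B_1+2\beta B_3-1$, with $0<\beta<1/2<\alpha$. Now $2B_1$ and $2B_3$ project onto unit vectors with overlap $1/3$, and the eigenvalues of $X_1$ are $0$ and $-\gamma$, with $0<\gamma<1$. In the basis $(\phi,\phi^\perp)$ these two vectors, multiplied by $\sqrt\alpha$ and $\sqrt\beta$, can be written as
\[
(\cos\vartheta,\sqrt{1-\gamma}\sin\vartheta),\qquad(\sin\vartheta,-\sqrt{1-\gamma}\cos\vartheta).
\]
Thus $\alpha=1-\gamma\sin^2\vartheta$ and $\beta=1-\gamma\cos^2\vartheta$. With $\eta=\sin^2\vartheta\cos^2\vartheta$, the overlap condition is $8\eta\gamma^2=1-\gamma$. Substitution gives
\begin{gather*}
V=1-4\gamma\eta,\qquad\av{X_3}_\phi=-4\gamma\eta(1-\gamma),\\
\langle\phi^\perp|X_2|\phi\rangle^2=4\gamma^2\eta(1-\gamma)(1-4\eta).
\end{gather*}
In terms of $\delta=(1-\gamma)/\gamma$, this means $V=1-\delta/2$ and $K=-\delta^3/4$. From $t_3<0$ we get
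\[
0<\Phi<1-2\beta\le\frac{1-\delta}{1+\delta}\le V^2\le V .
\]
Then $\Phi^2/V\le(1-\delta)/(1+\delta)$, that is, $r\ge\delta$. The left side of (\ref{goal}) is at most $\delta^3/4\le r^3/4$, which completes the third step.

The last step evaluates the EoF. All contact vectors have the same $h$. It is positive, since otherwise they would all lie in the range of $P_i$. Hence $E(\rho)=H(s)$, with $s=\|\Pi\psi\|^2$ for the vector (\ref{eig}). If $w_j=w_k$, then $q=p_i$ and $\sqrt s$ is given by Eq.~(\ref{side}). If $w_j>w_k$, every contact vector has the weights $\av{P_l}=\partial\lambda/\partial w_l$, which must then be the $p_l$. Equation~(\ref{eig}) becomes
\begin{equation}
\sqrt s\,\phi=\sum_l\pm\sqrt{p_l}\,\frac{B_l\phi}{\av{B_l}_\phi^{1/2}}, \label{value}
\end{equation}
with the plus sign only for $l=i$. In a one-dimensional block this is Eq.~(\ref{corner}).

In a two-dimensional block, two of the matrices have the form $B_l=a_la_l^T$ and contribute $\pm\sqrt{p_l}\,a_l$, where we orient $a_l\cdot\phi>0$. The two $a_l$ then have positive overlap, because $\phi$ is the top eigenvector of a positive combination of these matrices. The third term is, up to its sign, the point with outward normal $\phi$ on the ellipse whose squared semiaxes are the eigenvalues of $p_lB_l$. For $i=1$ we may take $B_2=\operatorname{diag}(\frac13,\frac23)$ and $a_{1,3}=(1/\sqrt3,\pm1/\sqrt6)$, which yields Eq.~(\ref{ell1}). For $i=3$ we have $B_3=\operatorname{diag}(\frac16,\frac23)$, $a_1=(\sqrt{5/18},-\sqrt{2/9})$ and $a_2=(\sqrt5/3,1/3)$. Varying $P_3\psi$ at fixed norm sweeps the whole ellipse, and $\psi$ minimizes $s$ at fixed weights. So $\sqrt s$ is the distance from $\sqrt{p_1}a_1+\sqrt{p_2}a_2$ to the nearest point of the ellipse, along the inward normal. This is Eq.~(\ref{ell3}).

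The inequality (\ref{region}) and its reverse are the conditions stated with Eqs.~(\ref{side})--(\ref{ell3}). The borderline ratios and the edges of the triangle follow from the continuity of the EoF \cite{Nielsen}. Thus every entangled state has $E=H(u_i^2)$ with $u_i>0$ for some $i$.

It remains to check the converse. The expressions (\ref{ell1}) and (\ref{ell3}) are positive exactly when
\begin{gather*}
5p_1+5p_3-6\sqrt{p_1p_3}>4p_2,\\
p_3>2p_1+\tfrac72p_2+3\sqrt{2p_1p_2},
\end{gather*}
respectively. In every branch, $u_1>0$ implies $p_1>4/9$, and $u_i>0$ implies $p_i>3/5$ for $i=2,3$. So at most one $u_i$ is positive. Along any ray from the entangled vertex $p_i=1$, the quantity $u_i$ is positive on an initial segment. On that segment the continuous function $E$ equals $H(u_i^2)$ wherever it is nonzero, so it cannot vanish. This proves Eq.~(\ref{main}).

We turn to two physical settings. The first is that of Ref.~\cite{Lastra}: two atoms $A,B$ coupled resonantly, with strength $g$, to a cavity mode $C$, and prepared in $(|gg\rangle+|ee\rangle)|0\rangle/\sqrt2$. With $\theta=\sqrt6gt$, the amplitudes given there yield
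\begin{gather*}
\rho_{00}=\tfrac12+\tfrac19(1-\cos\theta)^2,\qquad\rho_{03}=\tfrac16(2+\cos\theta),\\
\rho_{33}=2\rho_{03}^2,\qquad\rho_{11}=\rho_{22}=\rho_{12}=\tfrac1{12}\sin^2\theta .
\end{gather*}
Abrupt changes of the EoF were reported at $\theta/2\pi\approx0.401$ and $0.599$, where $f(p)$ crosses $pf(1)+(1-p)f(0)$.

For $\sin\theta\ne0$ we have $\rho_{00}>\rho_{33}$ and $\rho_{00}\rho_{33}>\rho_{11}^2$, so $z_g^2>z_e^2$. At a crossing, Eq.~(\ref{sign}) with the points $0,p,1$ shows that $f$ lies below its chord for $0<q<p$. The hull is then strictly below both candidates, and the second line of Eq.~(\ref{rank2}) applies. Moreover, $E_{AC}$ is always the minimum of that expression when $q_*$ is replaced by $\zeta p$, $0\le\zeta\le1$. The description of the hull shows that the minimizer is unique. Also $\rho_{03}^2<\rho_{00}\rho_{33}$ implies $r(q)<1$, so the expression is smooth in $t$ and $\zeta$. By Danskin's theorem \cite{Danskin}, $E_{AC}(t)$ is continuously differentiable whenever $\sin\theta\ne0$. The two abrupt changes therefore do not occur.

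The second setting is a spin $1/2$ coupled to a spin $3/2$ in a cubic crystal, such as the electron and the hole of an exciton. The most general invariant coupling is $\mathcal H=J_1\sum_as_aS_a+J_2\sum_as_aS_a^3$, and its thermal states have the form (\ref{family}) with $d=4$. Let $P_2$ be the ground level, let $\Delta_1,\Delta_3$ be the gaps, and put $\epsilon_l=e^{-\Delta_l/2k_BT}$. For $\epsilon_1^2>3\epsilon_3^2$, Eq.~(\ref{corner}) gives
\begin{equation}
E_{AC}=H\bigg(\frac{(\sqrt3-2\epsilon_1-\sqrt3\,\epsilon_3)^2}{4(3+2\epsilon_1^2+3\epsilon_3^2)}\bigg),
\end{equation}
as long as $2\epsilon_1+\sqrt3\,\epsilon_3<\sqrt3$.

Time reversal of the qubit maps a state (\ref{family}) to $1/d-\rho$. So $\rho$ is PPT exactly when $p_l\le1-b_l$ for all $l$. When $\Delta_3\to\infty$, the thermal state becomes PPT at $k_BT=\Delta_1/\ln2$, but stays entangled up to $k_BT=\Delta_1/\ln(4/3)$. At the first of these temperatures the weights are $(\frac14,\frac34,0)$ and
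\begin{equation}
E_{AC}=H\Big(\frac{5-2\sqrt6}{16}\Big),
\end{equation}
about $0.055$ ebits. By Theorem 1 of Ref.~\cite{AF}, this is the exact cost of a state from which nothing can be distilled. A PPT example of full rank has weights $(\frac6{25},\frac34,\frac1{100})$ and $u=(\sqrt3-1)/20$. For $d=6$, the PPT state with weights $(\frac16,0,\frac56)$ has $u=(\sqrt5-\sqrt3)/6$.

The lower bound of Ref.~\cite{CAF} vanishes for all PPT states of the families with $d=4,6$. It requires the partial transpose or the realigned matrix to have trace norm larger than one. Here both marginals are maximally mixed, and the PPT condition gives $\Tr\rho^2\le1/d$. The realigned norm is therefore at most
\[
\frac1{\sqrt{2d}}+\sqrt{3\Big(\Tr\rho^2-\frac1{2d}\Big)}\le\frac{1+\sqrt3}{\sqrt{2d}}<1 .
\]
By group averaging, Eq.~(\ref{main}) with $p_l=\Tr\rho P_l$ is itself a lower bound on the EoF of an arbitrary state with $d=3,4,6$.

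To conclude, the entanglement of formation, and with it the entanglement cost, is now known for every $2\otimes d$ state whose symmetry acts irreducibly on the qudit. The three exceptional families have full rank, and two of them contain two-parameter regions of bound entangled states. At rank two, a unique root completes the expression of Ref.~\cite{Lastra} and removes the abrupt changes from the dynamics examined here.

General rank-two states and reducible symmetries remain open. The degree argument that places the optimal Bloch vector on a symmetry axis does not use irreducibility, so it may serve as a starting point for the latter.

\end{document}
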